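\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\tX}{\tilde X}
\newcommand{\tP}{\tilde P}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\kl}{kl}

\title{Sharp rates for rare events in high dimensional\\ random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider spherical and Gaussian random geometric graphs with $n$ vertices, dimension $d$ and edge probability $p$. We find the logarithm of the probability that the graph is complete up to a factor $1+o(1)$, whenever $n,d\to\infty$ and $p$ stays away from $1$. There is no restriction on the relative sizes of $n$ and $d$, and $p$ may tend to $0$ at any speed. For fixed $p$ and $d=o(n^2)$ we also find a second order term, through which $p$ first enters. For fixed $p$, we then obtain the exact upper tail rate of the number of edges in every regime. When $d=o(n^2)$, giving all vertices the same bias is optimal for every size of deviation if and only if $p\ge\Phi(-2)\approx0.0228$. These results sharpen the four main theorems of Deka, Luo and Wu, and settle the range of dimensions that they left open.
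\end{abstract}

\section{Introduction}

In a random geometric graph (RGG), a model that goes back to Gilbert~\cite{Gil}, the vertices are random points and two of them are joined when they are close. The edges are dependent, and the dependence weakens as the dimension grows. Rare events are a sensitive way to measure it. An Erd\H os--R\'enyi graph must pay separately for each extra edge, whereas the points of an RGG can create many edges at once by drifting in a common direction. Which mechanism is cheaper depends on the dimension.

We work with $n$ independent points that are either uniform on the unit sphere of $\bbR^d$ or standard Gaussian in $\bbR^d$. Two points are joined when their inner product is above the level that makes the edge probability equal to $p$. Let $\mathcal E$ be the event that the graph is complete. For fixed $p\le 1/2$, Deka, Luo and Wu~\cite{DLW} proved in both models that
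\[
\min\Big(n^2,\ n\sqrt{d\log\big(n^{1-o(1)}d^{-3/4}\vee e\big)},\ nd\Big)\lesssim-\log\bbP(\mathcal E)\lesssim\min\Big(n^2,\ n\sqrt{d\log n},\ nd\Big).
\]
The two sides agree up to constants for $d\le n^{4/3-\varepsilon}$ and for $d\gtrsim n^2$, and the order in between was posed as an open problem. They also proved that an excess of edges by a constant factor has probability $\exp(-\Theta(\min(n^2,n\sqrt d)))$.

We determine the asymptotic value of $\log\bbP(\mathcal E)$, constant included, in all regimes. Table~\ref{tab} lists the answer for fixed $p\in(0,1)$. In particular, the order is $\min(n^2,n\sqrt{d\log(e+n^2/d)},nd)$. Our theorem also covers every sequence $p\to0$, a range in which the two models can have different rates.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{||c|c||}
\hline
Regime & Asymptotic value of $-\log\bbP(\mathcal E)$\\
\hline\hline
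$d\gg n^2$ & $\frac{n^2}{2}\log\frac1p$\\ \hline
$d\sim\kappa^2n^2$ & $\frac{n^2}2\min_{s\ge0}\{\omega_\kappa(s)-\log\Phi(s-\tau)\}$\\ \hline
$\log n\ll d\ll n^2$ & $\frac n2\sqrt{d\log(n^2/d)}$\\ \hline
$d\sim\alpha\log n$ & $\frac{nd}2\log\big(1+\sqrt{1-e^{-2/\alpha}}\big)$\\ \hline
$1\ll d\ll\log n$ & $\frac{nd}{2}\log2$\\ \hline
\end{tabular}
\caption{The rate for fixed $p$ in both models. Here $\Phi$ is the standard normal distribution function, $\tau=\Phi^{-1}(1-p)$, and $\omega_\kappa$ is defined in \eqref{E.omega}.}
\label{tab}
\end{table}

For the number of edges we obtain the exact rate as the value of a variational problem, which we solve for all $p\ge\Phi(-2)$. For these $p$, the lower bound of \cite[Section 5.1]{DLW} that gives every vertex the same bias is sharp when $d=o(n^2)$. For smaller $p$ we characterize the deviations for which it is not.

\subsection{Related works}

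Cliques in high dimensional RGGs were first studied in \cite{DGLU}. Ma, Shen and Xie~\cite{MSX} estimated clique probabilities in order to improve Ramsey lower bounds, and their analysis was simplified and refined in \cite{HMS,LN}. These estimates concern dimensions at least a large constant times $n^2$, and give the correction to $p^{\binom n2}$ caused by triangles. The second row of Table~\ref{tab} holds for every $\kappa$ and recovers this correction as $\kappa\to\infty$. For the problem of distinguishing an RGG from an Erd\H os--R\'enyi graph, see \cite{BDER} and the recent papers \cite{DMSWX,HMS2}. For the upper tail of the number of edges in fixed dimension, see \cite{CH}.

Several ideas below come from earlier work. From \cite{DLW} we take the coupling of the two models, the biasing of one coordinate, the statistic $\sum_{i\ne j}\inner{\tX_i}{\tX_j}$, and the use of symmetrization. Conditioning on a few variables to make the others nearly pairwise independent is the pinning method of \cite{Mon,RT}; see \cite{JKR,KS} for applications to free energies and large deviations. The comparison of a Gram matrix with a Gaussian matrix through its density appears in \cite{BDER}. Our treatment of large eigenvalues by convex coverings is in the spirit of \cite{CV,CD}. The tangent criterion in Theorem~\ref{T.symmetry}, and the perturbation that proves its necessity, are modelled on Lubetzky and Zhao~\cite{LZ}.

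\subsection{Organization of the paper}

Notation is fixed in Section~\ref{S.def} and the results are stated in Section~\ref{S.main}. Section~\ref{S.tools} contains the tools and an outline. Section~\ref{S.clique} treats the complete graph when $d=o(n^2)$ or $p\to0$. Section~\ref{S.edge} treats the number of edges, and with it the remaining case of the complete graph.

\subsection{Definitions and Notations}\label{S.def}

\paragraph{Random geometric graphs.} Let $X_1,\dots,X_n$ be i.i.d.\ uniform on $\bbS^{d-1}$, and let $\tX_1,\dots,\tX_n$ be i.i.d.\ with the standard Gaussian law $\gamma_d$ on $\bbR^d$. The spherical model joins $i$ and $j$ if $\inner{X_i}{X_j}\ge t_p$, and the Gaussian model joins them if $\inner{\tX_i}{\tX_j}\ge\tilde t_p$. The thresholds are chosen so that each edge has probability $p$. All limits are taken as $n\to\infty$ with $d=d(n)\to\infty$. By the central limit theorem, if $p\to p_0\in[0,1)$, then $\sqrt d\,t_p$ and $\tilde t_p/\sqrt d$ both tend to $\Phi^{-1}(1-p_0)\in(-\infty,\infty]$. Note that $\Phi$ is the normal distribution function, not its tail as in \cite{DLW}.

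For $t\in\bbR$ and $q\in(0,1]$, let $P_{n,d}(t,q)$ be the probability that $\inner{X_i}{X_j}\ge t$ for at least $q\binom n2$ pairs. Let $\tP_{n,d}(t,q)$ be the probability that $\inner{\tX_i}{\tX_j}\ge td$ for at least $q\binom n2$ pairs. We omit $q$ when $q=1$, and omit $n,d$ when they are clear.

\paragraph{Parameters.} Put $\psi(x)=x-\log(1+x)$ for $x>-1$, and $\psi(x)=\infty$ otherwise. Then $\psi$ is convex and $\psi(x)\ge x^2/(2+2|x|)$. For $\kappa\in(0,\infty)$ and $s\ge0$, put
\begin{equation}\label{E.omega}
\psi_\kappa(\lambda)=\kappa^2\psi(\lambda/\kappa),\qquad \omega_\kappa(s)=\frac12\int_0^s\Big(\sqrt{y^2+4\kappa y}-y\Big)\,dy .
\end{equation}
Define
\[
u=\sqrt{1-\big(1\wedge d/n^2\big)^{1/d}},\qquad w=du^2 .
\]
Thus $u=0$ for $d\ge n^2$, and $(1-u^2)^{d/2}=\sqrt d/n$ for $d\le n^2$. We have $w\le\min(d,\log_+(n^2/d))\le 2w$, so $w\to\infty$ exactly when $d=o(n^2)$. For $w\ge e$ we will use
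\begin{equation}\label{E.uw}
du/w=1/u,\qquad \log d=\log w+2\log(1/u)\le 3u^{-1}\log w .
\end{equation}

\paragraph{Entropy and matrices.} We write $D(\cdot\|\cdot)$ for relative entropy, and $\kl(a,b)$ for that of Bernoulli$(a)$ with respect to Bernoulli$(b)$. If $\rho$ is a law on $\bbR$ with mean $m$, then
\begin{equation}\label{E.shift}
D(\rho\|\cN(s,1))=D(\rho\|\cN(m,1))+\tfrac12(m-s)^2 .
\end{equation}
The Hilbert--Schmidt and operator norms are $\|\cdot\|_2$ and $\|\cdot\|_{\op}$. Functions act on symmetric matrices through their eigenvalues, and the trace of a convex function is convex. The letters $c,C$ denote positive constants that may change from line to line.

\section{Main Results}\label{S.main}

We begin with the probability of the event $\mathcal E$ that the graph is complete.

\begin{theorem}\label{T.clique}
Let $n,d\to\infty$, and let $p=p(n)\in(0,1)$ satisfy $\limsup p<1$.
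\begin{enumerate}
\item If $d=o(n^2)$ or $p\to0$, then
\[
-\log\bbP(\mathcal E)\sim\frac d2\Big[\psi(n\xi_+)+n\log(1+u)\Big],
\]
where $\xi=-\log(1-t_p)$ in the spherical model and $\xi=\tilde t_p/d$ in the Gaussian model.
\item If $p\to p_0\in(0,1)$ and $\sqrt d/n\to\kappa\in(0,\infty]$, then in both models, with $\tau=\Phi^{-1}(1-p_0)$,
\[
-\frac{2}{n^2}\log\bbP(\mathcal E)\to\begin{cases}\min_{s\ge0}\{\omega_\kappa(s)-\log\Phi(s-\tau)\},&\kappa<\infty,\\ \log(1/p_0),&\kappa=\infty.\end{cases}
\]
\end{enumerate}
\end{theorem}

Every sequence with $\limsup p<1$ has a subsequence in one of the two cases, so no regime is left out. For fixed $p$ and $d=o(n^2)$ the leading term does not depend on $p$. The next theorem is precise enough to detect it. From now on, $\tau=\Phi^{-1}(1-p)$ when $p$ is fixed.

\begin{theorem}\label{T.second}
Fix $p\in(0,1)$, and let $d\to\infty$ with $d=o(n^2)$. In both models,
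\[
-\log\bbP(\mathcal E)=\frac{nd}2\log(1+u)+\frac{n\sqrt d}{2}\big(\tau+o(1)\big).
\]
In particular, if also $d\gg\log^2n$, the right side equals $\frac12n\sqrt d\,\big(\sqrt{\log(n^2/d)}+\tau+o(1)\big)$.
\end{theorem}

We turn to the number of edges. For $p<q<1$, define
\[
I_0(p,q)=\tfrac12\inf\big\{\bbE a^2:\ \bbE\,\Phi(aa'-\tau)\ge q\big\},
\]
where $a\ge0$ is a random variable and $a'$ is an independent copy of it. Now let $p<q\le1$ and $\kappa\in(0,\infty)$. An \emph{array} is a symmetric $k\times k$ family $\rho=(\rho_{ij})$ of laws on $\bbR$ with finite variance, for some $k\ge1$. It is \emph{admissible} if $k^{-2}\sum_{i,j}\rho_{ij}([\tau,\infty))\ge q$. Writing $m=(m_{ij})$ for its matrix of means, set
\[
\cF(\rho)=\frac12\tr\psi_\kappa(m/k)+\frac1{2k^2}\sum_{i,j}D\big(\rho_{ij}\|\cN(m_{ij},1)\big),\qquad I_\kappa(p,q)=\inf_{\rho\text{ admissible}}\cF(\rho).
\]
Finally, put $I_\infty(p,q)=\frac12\kl(q,p)$.

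\begin{theorem}\label{T.edge}
Fix $0<p<q<1$, and let $n,d\to\infty$ with $\sqrt d/n\to\kappa\in[0,\infty]$. In both models, the event $\mathcal E_q$ that there are at least $q\binom n2$ edges satisfies
\[
-\frac{\log\bbP(\mathcal E_q)}{n\sqrt d}\to I_0(p,q)\quad\text{if }\kappa=0,\qquad -\frac{\log\bbP(\mathcal E_q)}{n^2}\to I_\kappa(p,q)\quad\text{if }\kappa>0 .
\]
\end{theorem}

\begin{theorem}\label{T.symmetry}
Put $s_q=\tau+\Phi^{-1}(q)$, with $s_1=\infty$, and $f(x)=\Phi(\sqrt x-\tau)$ for $x\ge0$.
\begin{enumerate}
\item For $p<q<1$ we have $I_0(p,q)\le s_q/2$, with equality if and only if $f$ is nowhere above its tangent at $s_q^2$. Equality holds for every $q$ if $p\ge\Phi(-2)$. If $p<\Phi(-2)$, it fails on the nonempty interval of $q$ where $s_q+1/s_q<\tau$.
\item Let $\kappa\in(0,\infty)$. If $p\ge\Phi(-2)$ or $q=1$, then
\[
I_\kappa(p,q)=\frac12\min_{0\le s\le s_q}\big\{\omega_\kappa(s)+\kl\big(q,\Phi(s-\tau)\big)\big\}.
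\]
\end{enumerate}
\end{theorem}

\begin{remark}
As $\kappa\to\infty$, the minimum in Theorem~\ref{T.clique}(2) equals $\log(1/p_0)-(1+o(1))\ell^3/(3\kappa)$, where $\ell=\Phi'(\tau)/p_0$. This corresponds to the triangle term $\ell^3\binom n3/\sqrt d$ of \cite{MSX,HMS}.
\end{remark}

\begin{remark}
We do not treat bounded $d$ or $p\to1$, and Theorem~\ref{T.edge} is for fixed $p$ only. For $p<\Phi(-2)$ we have not solved the variational problems for the edge count, beyond Theorem~\ref{T.symmetry}(1).
\end{remark}

\section{Tools and Proof Outline}\label{S.tools}

\subsection{Coupling the two models}

We use the standard bounds $\bbP(\chi_k^2\le k-y)\le e^{-y^2/(4k)}$ for $y\ge0$, and $\bbP(|\chi^2_k-k|\ge\delta k)\le2e^{-\delta^2k/8}$ for $\delta\in(0,1)$.

\begin{lemma}\label{L.coupling}
There is an absolute constant $c>0$ such that the following hold for $d\ge2$.
\begin{enumerate}
\item[(a)] $\tP(t,q)\ge c^nP(t,q)$ for all $t$ and $q$.
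\item[(b)] $\tP(\beta t)\ge\big(c/(\beta\sqrt d)\big)^n\exp\big(-\frac{nd}2\psi(\beta-1)\big)P(t)$ for $t\ge0$ and $\beta\ge1$.
\item[(c)] Let $d\gtrsim n^2$, let $t=O(d^{-1/2})$, and fix $q$. There are $n'\sim n$, $t'=t+o(d^{-1/2})$ and $q'\to q$, with $q'=1$ if $q=1$, such that $\tP_{n,d}(t,q)\le P_{n',d}(t',q')+\exp(-n^{5/2})$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tX_i=R_iX_i$, where the $R_i^2\sim\chi^2_d$ are independent of the $X_i$. For (a), require $R_i^2\ge d$ for all $i$ if $t\ge0$, and $R_i^2\le d$ for all $i$ if $t<0$. For (b), require $R_i^2\in[\beta d,\beta d+1]$. By Stirling's formula, the $\chi_d^2$ density on this interval is at least $c\beta^{-1}d^{-1/2}e^{-d\psi(\beta-1)/2}$.

For (c), put $\delta=n^{-1/10}$ and $n'=\lceil(1-\delta)n\rceil$. Outside an event of probability at most $2^n(2e^{-\delta^2d/8})^{\delta n}\le\exp(-n^{5/2})$, there are $n'$ indices with $|R_i^2/d-1|\le\delta$. Condition on the radii and fix such indices. Among them, $\inner{\tX_i}{\tX_j}\ge td$ implies $\inner{X_i}{X_j}\ge t':=t-2\delta|t|$. At most $(1-q)\binom n2$ pairs are non-edges, so we can take $1-q'=(1-q)\binom n2/\binom{n'}2$.
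\end{proof}

\subsection{Geometric tools}

Let $F_d(v)=\bbP(X_1^{(1)}\ge v)$ be the measure of a cap of height $v$ in $\bbS^{d-1}$.

\begin{lemma}\label{L.cap}
For $d\ge2$ and $v\in[0,1]$,
\[
\frac{c}{1+v\sqrt d}\,(1-v^2)^{(d-1)/2}\le F_d(v)\le(1-v^2)^{(d-1)/2}.
\]
\end{lemma}

\begin{proof}
The density of $Z=X_1^{(1)}$ is proportional to $(1-y^2)^{(d-3)/2}$. Substituting $y^2=v^2+(1-v^2)z^2$ gives
\[
F_d(v)=(1-v^2)^{(d-1)/2}\,\bbE\Big[Z\big(v^2+(1-v^2)Z^2\big)^{-1/2};\,Z>0\Big].
\]
The integrand lies between $Z/(v+Z)$ and $1$, and $\bbP(Z\ge\frac12d^{-1/2})\ge c$.
\end{proof}

For a function $f\ge0$ on the sphere, let $f^*$ be the nondecreasing function of the first coordinate that has the same distribution as $f$. We need two classical inequalities.

\begin{theorem}[Baernstein and Taylor \cite{BT}]\label{T.BT}
For measurable $f_1,f_2\ge0$ on $\bbS^{d-1}$ and bounded nondecreasing $K\ge0$,
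\[
\bbE\big[f_1(X_1)f_2(X_2)K(\inner{X_1}{X_2})\big]\le\bbE\big[f_1^*(X_1)f_2^*(X_2)K(\inner{X_1}{X_2})\big].
\]
\end{theorem}

\begin{theorem}[\v Sid\'ak \cite{Sid}]\label{T.Sidak}
If $(Z_1,\dots,Z_k)$ is a centered Gaussian vector and $z>0$, then $\bbP(\max_i|Z_i|\le z)\ge\prod_i\bbP(|Z_i|\le z)$.
\end{theorem}

In very high dimension we work directly with the law of the inner products.

\begin{lemma}\label{L.gram}
Let $d\gtrsim n^2$ and $b\sim\sqrt d$. Let $M$ be the symmetric matrix with zero diagonal and $M_{ij}=b\inner{X_i}{X_j}$ for $i\ne j$. Then $(M_{ij})_{i<j}$ has density
\begin{equation}\label{E.density}
\exp\Big(-\frac{n^2}{4}\log(2\pi)-\frac{d-n-1}{2}\tr\psi(M/b)+o(n^2)\Big),
\end{equation}
where the error does not depend on $M$. For every $K$ there is $L$ such that $\bbP(\|M\|_2>Ln)\le e^{-Kn^2}$ for large $n$.
\end{lemma}

\begin{proof}
By \cite[Section 5.1]{Mui}, the entries above the diagonal of $\Sigma=(\inner{X_i}{X_j})$ have density
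\[
(\det\Sigma)^{(d-n-1)/2}\prod_{j=0}^{n-1}\frac{\Gamma(d/2)}{\pi^{j/2}\,\Gamma((d-j)/2)}
\]
on the set where $\Sigma$ is positive definite. The $j$th factor is $(d/2\pi)^{j/2}e^{O(j^2/d)}$. Since $\tr M=0$, we have $\log\det\Sigma=-\tr\psi(M/b)$. Rescaling gives \eqref{E.density}.

If $\|M\|_2\ge \ell n$ with $\ell\ge1$, then $\psi(x)\ge x^2/(2+2|x|)$ and $n/b=O(1)$ show that the density is at most $e^{(C-c\ell)n^2}$. The set $\{\|M\|_2\le(\ell+1)n\}$ has volume at most $(C\ell)^{\binom n2}$. Summing over integers $\ell\ge L$ proves the last claim.
\end{proof}

\subsection{Entropy tools}

The next lemma turns an event about $n$ points into a condition on two independent points of the plane. It loses only a factor $1+4\delta$ in the exponent.

\begin{lemma}\label{L.two}
Let $d\ge3$ and $1/n\le\delta\le1/8$. Put $H=-\log\tP(t,q)$ and $h=(1+4\delta)H/n$. There is a random vector $(x,\sigma)\in\bbR\times(0,\infty)$ with the following properties.
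\begin{enumerate}
\item[(a)] The variable $V=x^2+\psi(\sigma^2-1)$ satisfies $\frac{d-2}2\,\bbE V\le h+C\log d$, with $C$ absolute.
\item[(b)] Let $(x',\sigma')$ be an independent copy, and let $Z$ be the first coordinate of an independent uniform point of $\bbS^{d-2}$. Then $\zeta:=\bbP(xx'+\sigma\sigma'Z<t)$ satisfies
\[
\zeta\le(1+5\delta)(1-q)+\sqrt{h/(\delta^2n)},\qquad\text{and}\qquad\zeta\le h/(\delta^2n)\ \text{ if }q=1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the law of $(\tX_1,\dots,\tX_n)$ conditioned on the event defining $\tP(t,q)$. It is exchangeable, and $D(Q\|\gamma_d^{\otimes n})=H$. Under $Q$, let $\nu_k$ and $\pi_k$ be the conditional laws of $\tX_{k+1}$ and of $(\tX_{k+1},\tX_{k+2})$ given $\tX_1,\dots,\tX_k$. Both marginals of $\pi_k$ equal $\nu_k$. Put $h_k=\bbE_QD(\nu_k\|\gamma_d)$. The chain rule and exchangeability give
\[
H=\sum_{k=0}^{n-1}h_k,\qquad h_{k+1}-h_k=\bbE_QD(\pi_k\|\nu_k\otimes\nu_k)\ge0 .
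\]
Let $r=\lceil\delta n\rceil\le2\delta n$. Then $h_r\le H/(n-r)$, and some $k<r$ has $h_{k+1}-h_k\le h_r/r$. For this $k$,
\[
h_k+\delta^2n(h_{k+1}-h_k)\le(1+\delta)h_r\le\frac{1+\delta}{1-2\delta}\cdot\frac Hn\le h .
\]
We can therefore fix $\tX_1,\dots,\tX_k$ so that $\nu=\nu_k$ and $\pi=\pi_k$ satisfy
\[
D(\nu\|\gamma_d)\le h,\qquad D(\pi\|\nu\otimes\nu)\le h/(\delta^2n),
\]
and so that the other $n-k$ points are exchangeable and span at most $(1-q)\binom n2$ non-edges. Let $N=\{(y,y'):\inner y{y'}<td\}$. As $k<\delta n$,
\[
\pi(N)\le(1-q)\tbinom n2\big/\tbinom{n-k}2\le(1+5\delta)(1-q).
\]
By Pinsker's inequality, $\nu\otimes\nu(N)$ obeys the first bound in (b). If $q=1$, then $\pi(N)=0$, so $D(\pi\|\nu\otimes\nu)\ge-\log(1-\nu\otimes\nu(N))\ge\nu\otimes\nu(N)$. This is the second bound.

Now rearrange $d\nu/d\gamma_d$ on each sphere centered at the origin, and call the resulting law $\nu^*$. It has the same relative entropy as $\nu$. Theorem~\ref{T.BT}, applied to each pair of radii, gives $\nu^*\otimes\nu^*(N)\le\nu\otimes\nu(N)$. A sample from $\nu^*$ has the form $\sqrt d\,(x,\sigma Y)$, with $Y$ uniform on $\bbS^{d-2}$ and independent of $(x,\sigma)$. Hence $\zeta=\nu^*\otimes\nu^*(N)$, which proves (b).

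Under $\gamma_d$, the variables $dx^2$ and $d\sigma^2$ are independent with laws $\chi_1^2$ and $\chi^2_{d-1}$. Thus
\[
\bbE_{\gamma_d}e^{(d-2)V/2}=\sqrt{d/2}\cdot\frac{(d/2)^{(d-1)/2}e^{-(d-2)/2}}{\Gamma((d-1)/2)}\int_0^\infty y^{-1/2}e^{-y}\,dy=O(d).
\]
Part (a) follows from the inequality $\bbE_{\nu^*}U\le D(\nu^*\|\gamma_d)+\log\bbE_{\gamma_d}e^U$ with $U=(d-2)V/2$.
\end{proof}

\subsection{Proof outline}

Suppose first that $d=o(n^2)$. For the lower bound we put all points in a cap. We choose it so that two points are joined unless their directions orthogonal to the center have inner product below about $-u$. Each point has about $\sqrt d$ such conflicts, and avoiding them is cheaper than the cap itself. For the upper bound, Lemma~\ref{L.two} shows that no other strategy does better. The lower bounds are proved on the sphere and the upper bounds in Gaussian space, so parts (a) and (b) of Lemma~\ref{L.coupling} transfer each of them to the other model.

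When $d\asymp n^2$, three effects have the same order: the bias, the freedom to choose its direction, and the cost of individual edges. By Lemma~\ref{L.gram}, the inner products are then independent Gaussians reweighted by a spectral function. We show that, for an upper bound, this function may be evaluated at the conditional mean. This gives the functional $\cF$.

\section{Estimating Clique Probability}\label{S.clique}

\subsection{Lower bounds}

We first bound the cost of avoiding conflicts.

\begin{lemma}\label{L.conflict}
There is an absolute constant $w_0$ such that if $w\ge w_0$ and $v=\min\{1,u(1+14w^{-1}\log w)\}$, then $P_{n,d-1}(-v)\ge e^{-3n/u}$.
\end{lemma}

\begin{proof}
We may assume $v<1$. Note that $d\ge w$ is large. Fix at most $n$ unit vectors $y_i\in\bbR^{d-1}$, and let $Y$ be uniform on $\bbS^{d-2}$. Since the points can be added one at a time, it suffices to show that $\min_i\inner Y{y_i}\ge-v$ with probability at least $e^{-3/u}$.

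Suppose that $d\le w^4$. We have $v^2-u^2\ge28\log w/d$. Hence $1-u^2\ge1/d$ and $1-v^2\le(1-u^2)(1-28\log w/d)$. By Lemma~\ref{L.cap},
\[
F_{d-1}(v)\le(1-v^2)^{(d-2)/2}\le d\cdot\frac{\sqrt d}{n}\cdot w^{-7}\le\frac1{2n}.
\]
A union bound gives probability at least $1/2$.

Suppose that $d>w^4$. Then $\log(n^2/d)=-d\log(1-u^2)\le w+1$. Write $Y=\tilde Y/\|\tilde Y\|$ with $\tilde Y$ standard Gaussian, and put $z^2=\log(n^2/d)+2\log w$. Each event $|\inner{\tilde Y}{y_i}|>z$ has probability at most $e^{-z^2/2}=\sqrt d/(nw)\le1/2$. By Theorem~\ref{T.Sidak}, none of them occurs with probability at least $e^{-2\sqrt d/w}$. Since $\sqrt d/w>w$, we also have
\[
\bbP\big(\|\tilde Y\|\le(1-2/w)\sqrt d\big)\le\bbP\big(\chi^2_{d-1}\le d-1-d/w\big)\le e^{-d/(4w^2)}\le\tfrac12e^{-2\sqrt d/w}.
\]
So with probability at least $\frac12e^{-2\sqrt d/w}\ge e^{-3/u}$, for all $i$,
\[
|\inner Y{y_i}|\le\frac{z}{(1-2/w)\sqrt d}\le u\,\frac{\sqrt{1+(1+2\log w)/w}}{1-2/w}\le v .\qedhere
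\]
\end{proof}

\begin{proposition}\label{P.lower}
If $w\ge w_0$ and $-u\le t<1$, then
\[
-\log P(t)\le\frac{nd}2\log\frac{1+u}{1-t}+C\,\frac{n\log w}{u}.
\]
\end{proposition}

\begin{proof}
For $v\in(0,1]$ with $t\ge-v$, define $r\in[0,1)$ by $1-r=(1-t)/(1+v)$. Write $X_i=(z_i,\sqrt{1-z_i^2}\,Y_i)$, where $Y_i$ is uniform on $\bbS^{d-2}$ and independent of $z_i$. If $z_i,z_j\ge\sqrt r$ and $\inner{Y_i}{Y_j}\ge-v$, then $\inner{X_i}{X_j}\ge r-v(1-r)=t$. Hence $P(t)\ge F_d(\sqrt r)^nP_{n,d-1}(-v)$, and Lemma~\ref{L.cap} gives
\begin{equation}\label{E.capbound}
-\log P(t)\le\frac{nd}2\log\frac{1+v}{1-t}+Cn\log d-\log P_{n,d-1}(-v).
\end{equation}
Take $v$ from Lemma~\ref{L.conflict} and use \eqref{E.uw}.
\end{proof}

The next bound covers $p\to0$ when $w$ stays bounded.

\begin{proposition}\label{P.lowersparse}
If $d\gtrsim n^2$, $t<1$ and $t\sqrt d\to\infty$, then $-\log P(t)\le(1+o(1))\frac d2\psi(-n\log(1-t))$.
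\end{proposition}

\begin{proof}
Passing to subsequences, we may assume that $nt\to\infty$ or $nt=O(1)$.

In the first case, let $n'=\lceil K\sqrt d\rceil$. The value of $w$ for the pair $(n',d)$ tends to $2\log K$. Fix $K$ so large that this limit exceeds $w_0$ and $n'\ge n$. Lemma~\ref{L.conflict} gives $v=O(d^{-1/2})$ with $P_{n,d-1}(-v)\ge P_{n',d-1}(-v)\ge e^{-O(d)}$. By \eqref{E.capbound},
\[
-\log P(t)\le-\tfrac{nd}2\log(1-t)+O(n\sqrt d+d).
\]
The error is $o(ndt)$, and $\psi(y)\sim y$ as $y\to\infty$, so the claim follows.

In the second case, apply Lemma~\ref{L.gram} with $b=\sqrt d$ on the unit cube where $M_{ij}\in[tb,tb+1]$ for all $i<j$. There $M/b$ is within $t\sqrt n+n/b=o(nt)$ in Hilbert--Schmidt norm of the matrix with all entries $t$. By the Hoffman--Wielandt inequality, one eigenvalue of $M/b$ is $(1+o(1))nt$, and the squares of the others sum to $o(n^2t^2)$. As $\psi(nt)\asymp n^2t^2$, we get $\tr\psi(M/b)\sim\psi(nt)$ uniformly on the cube. Thus $-\log P(t)\le(1+o(1))\frac d2\psi(nt)+O(n^2)$. This suffices, because $d\psi(nt)\gg n^2$ and $t\to0$.
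\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{P.upper}
For every $K\ge1$ there are $w_1$ and $C$ such that if $w\ge w_1$ and $t\le Ku$, then
\[
-\log\tP(t)\ge\frac{nd}2\big(t+\log(1+u)\big)-C\,\frac{n\log w}{u}.
\]
\end{proposition}

\begin{proof}
We may assume that $H=-\log\tP(t)\le Kndu$, since otherwise the bound is clear. Apply Lemma~\ref{L.two} with $q=1$ and $\delta=1/w$, which is allowed because $w\le2\log n\le n$. Then $h\le Cdu=C\sqrt{dw}$, so
\[
\zeta\le Cw^{5/2}\sqrt d/n .
\]
Call $(x,\sigma)$ \emph{good} if $V\le(1+1/w)\bbE V$. By Markov's inequality, this has probability at least $1/(w+1)$.

Let $v=u(1-24w^{-1}\log w)$. Then $u^2-v^2\ge24\log w/d$, so $1-v^2\ge(1-u^2)(1+24\log w/d)$. By Lemma~\ref{L.cap},
\[
\bbP(Z\le-v)\ge cw^{-1/2}(1-v^2)^{d/2}\ge cw^{11/2}\sqrt d/n>(w+1)^2\zeta
\]
for large $w$. Therefore some two good points satisfy $xx'-v\sigma\sigma'\ge t$. Indeed, if none did, then two good points and $Z\le-v$ would always give $xx'+\sigma\sigma'Z<t$, and so $\zeta\ge(w+1)^{-2}\bbP(Z\le-v)$. For these two points,
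\begin{align*}
(1+1/w)\,\bbE V&\ge\frac{x^2+x'^2}2+\frac{\sigma^2+\sigma'^2}{2}-1-\log(\sigma\sigma')\\
&\ge t+(1+v)\sigma\sigma'-1-\log(\sigma\sigma')\ \ge\ t+\log(1+v).
\end{align*}
The last step is $y-1\ge\log y$ with $y=(1+v)\sigma\sigma'$. On the other hand, Lemma~\ref{L.two}(a), $H\le Kndu$ and $d\ge w$ give
\[
(1+1/w)\,\bbE V\le\frac{2H}{nd}+C\frac uw+C\frac{\log d}{d}.
\]
Combine the two displays, and use $\log(1+v)\ge\log(1+u)-24uw^{-1}\log w$ and \eqref{E.uw}.
\end{proof}

When $t$ is much larger than $u$, the sum of the inner products already gives the sharp constant.

\begin{proposition}\label{P.sum}
For $t\ge0$ we have $-\log\tP(t)\ge\frac{n-2}{n-1}\cdot\frac d2\,\psi(nt)$.
\end{proposition}

\begin{proof}
Let $S=\frac1{n-1}\sum_{i\ne j}\inner{\tX_i}{\tX_j}$. Diagonalizing shows that $S$ has the law of $\chi^2_d-\frac1{n-1}\chi^2_{(n-1)d}$, with independent terms. Put $x=nt$ and $y=x/(1+x)$. A complete graph has $S\ge xd$, so Markov's inequality for $e^{yS/2}$ gives
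\[
-\frac2d\log\tP(t)\ge xy+\log(1-y)+(n-1)\log\Big(1+\frac y{n-1}\Big)\ge\psi(x)-\frac{y^2}{2(n-1)}.
\]
Finally, $y^2/2\le\psi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.second}]
Let $t=t_p$ or $t=\tilde t_p/d$, so that $t=(\tau+o(1))/\sqrt d$. Since $w\to\infty$, we have $|t|\le u$ eventually, and $u^{-1}\log w=o(\sqrt d)$. By Propositions~\ref{P.lower} and~\ref{P.upper} and Lemma~\ref{L.coupling}(a), both $-\log P(t)$ and $-\log\tP(t)$ equal $\frac{nd}2(t+\log(1+u))+o(n\sqrt d)$. If $d\gg\log^2n$, then $d\log(1+u)=\sqrt{d\log(n^2/d)}+o(\sqrt d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.clique}(1)]
Write $R(\xi)=\frac d2[\psi(n\xi_+)+n\log(1+u)]$. Call a sequence $t$ \emph{allowed} if $t\sqrt d$ is bounded below, and either $w\to\infty$ or $t\sqrt d\to\infty$. Both $t_p$ and $\tilde t_p/d$ are allowed. We pass to subsequences freely, and so assume that $w\to\infty$ or $w=O(1)$. For allowed $\xi$,
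\begin{equation}\label{E.R}
R(\xi)\sim\tfrac{nd}2\big(\xi+\log(1+u)\big)\qquad\text{if }w\to\infty\text{ or }n\xi\to\infty .
\end{equation}
In the case $w\to\infty$ this holds because $nu\to\infty$ and $\xi_-=o(u)$. We claim that every allowed $t$ satisfies
\begin{equation}\label{E.both}
-\log P(t)\le(1+o(1))R(-\log(1-t)),\qquad-\log\tP(t)\ge(1-o(1))R(t),
\end{equation}
where $t<1$ in the first bound. The first bound is Proposition~\ref{P.lower} if $w\to\infty$, and Proposition~\ref{P.lowersparse} if $w=O(1)$. The second is Proposition~\ref{P.upper} if $w\to\infty$ and $t=O(u)$. In the remaining cases either $u=0$, or $u=o(t)$ and $nt\to\infty$. Then $R(t)\sim\frac d2\psi(nt)$ and Proposition~\ref{P.sum} applies.

It remains to prove the two reverse bounds. Suppose first that $t\to0$. Then $R(t)\sim R(-\log(1-t))$. Also $R(t)\gg n$, since $R(t)\gtrsim n\sqrt{dw}$ if $w\to\infty$, and $R(t)\gtrsim\min(ndt,n^2dt^2)$ otherwise. So both reverse bounds follow from \eqref{E.both} and Lemma~\ref{L.coupling}(a).

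Now let $t$ be bounded below by a positive constant, so that \eqref{E.R} applies. For the Gaussian model, use Lemma~\ref{L.coupling}(b) with $\beta=1+t$ and spherical threshold $t/(1+t)$. With \eqref{E.both}, this gives
\[
-\log\tP(t)\le(1+o(1))\tfrac{nd}2\big[\log(1+t)+\log(1+u)+\psi(t)\big]\sim R(t).
\]
For the spherical model with $t$ bounded away from $1$, use the same lemma with $\beta=1/(1-t)$, so that $\beta t=\beta-1$. This gives
\[
-\log P(t)\ge\tfrac{nd}2\big[\beta-1+\log(1+u)-\psi(\beta-1)-o(1)\big]\sim R(\log\beta).
\]
Finally, if $t\to1$, then $P(t)\le F_d(t)^{n-1}\le(1-t^2)^{(n-1)(d-1)/2}$, which gives $-\log P(t)\ge(1-o(1))R(-\log(1-t))$.
\end{proof}

\section{Estimating Edge Deviation Probability}\label{S.edge}

In this section $\tau\in\bbR$ is fixed, $p=\Phi(-\tau)$, and $t$ is any sequence with $t\sqrt d\to\tau$. We abbreviate $I_\kappa=I_\kappa(p,q)$. The value $q=1$ is allowed when $\kappa>0$.

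We start with some preparation for the case $\sqrt d/n\to\kappa\in(0,\infty)$. Take $b=\kappa n$ in Lemma~\ref{L.gram}, so that $bt\to\tau$, and put $A=M/n$. Let $\gamma$ be the law under which the $M_{ij}$, $i<j$, are independent standard Gaussians, and set
\[
g(\lambda)=\lambda^2/2-\psi_\kappa(\lambda),\qquad\text{so that}\qquad g'(\lambda)=\frac{\lambda^2}{\kappa+\lambda}\quad\text{for }\lambda>-\kappa .
\]
By \eqref{E.density}, uniformly on $\{\|A\|_2\le L\}$,
\begin{equation}\label{E.ratio}
\log\frac{d\bbP}{d\gamma}=\alpha\,\frac{n^2}2\tr g(A)+o(n^2),\qquad\alpha=\frac{d-n-1}{\kappa^2n^2}\to1 .
\end{equation}
Suppose that $A$ and $A'$ have Hilbert--Schmidt norm at most $L$ and spectra in $[\eta-\kappa,\infty)$, where $\eta>0$. Differentiating along the segment between them gives
\begin{equation}\label{E.lip}
|\tr g(A)-\tr g(A')|\le\eta^{-1}L^2\|A-A'\|_{\op}.
\end{equation}
Write $g=g_++g_-$, where $g_+(\lambda)=g(\lambda\vee0)$ and $g_-(\lambda)=g(\lambda\wedge0)$. The function $g_+$ satisfies \eqref{E.lip} with $\eta=\kappa$ and no condition on the spectra. The function $g_-$ is concave. By \eqref{E.shift},
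\begin{equation}\label{E.F}
2\cF(\rho)=k^{-2}\sum_{i,j}D(\rho_{ij}\|\cN(0,1))+\tr\psi_\kappa(m/k)-\tfrac12\|m/k\|_2^2 .
\end{equation}
Let $\rho^*$ be $\cN(0,1)$ conditioned on $[\tau,\infty)$. Its mean is positive, and it shows that $I_\kappa<\infty$.

\begin{lemma}\label{L.stable}
Let $\rho$ be a $k\times k$ array with $\|m/k\|_2\le L$, and let $\eta\in[0,1]$. With $C=C(\kappa,\tau,L)$, the value of $\cF$ increases by at most
\begin{enumerate}
\item[(a)] $C\eta$, if every $\rho_{ij}$ is translated to the right by $\eta$;
\item[(b)] $C\eta$, if every $\rho_{ij}$ is replaced by $(1-\eta)\rho_{ij}+\eta\rho^*$;
\item[(c)] $C/\sqrt k$, if all $\rho_{ii}$ equal $\cN(0,1)$ and are replaced by $\rho^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the entropy terms in the definition of $\cF$ do not change. The eigenvalues of $m/k$ move up by a total of $\eta$, and $\psi_\kappa'\le\kappa$. In (b), the first two terms of \eqref{E.F} are nonnegative and convex in $\rho$, and are bounded at the constant array $\rho^*$. The third term changes by $O(\eta)$. In (c), the entropy terms increase by $O(1/k)$ and each eigenvalue moves up by $O(1/k)$. We conclude using $\psi_\kappa'(\lambda)\le\lambda_+$ and $\tr|m/k|\le L\sqrt k$.
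\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{P.edgelower0}
If $q\in(p,1)$, then $-\log P(t,q)\le(I_0+o(1))n\sqrt d$.
\end{proposition}

\begin{proof}
Let $a$ be nearly optimal for $I_0$. After adding a small constant to $a$ and rounding down, we may assume that $a$ takes finitely many positive values and that $\bbE\Phi(aa'-\tau)>q$. Choose $a_1,\dots,a_n$ among these values, with empirical law converging to that of $a$. Let $\cA$ be the event that $X_i^{(1)}\ge a_id^{-1/4}$ for all $i$.

By Lemma~\ref{L.cap}, $-\log F_d(yd^{-1/4})\sim y^2\sqrt d/2$ for fixed $y>0$. Hence $-\log\bbP(\cA)\sim\frac12\bbE a^2\,n\sqrt d$. For the same reason, given $\cA$ we have $d^{1/4}X_i^{(1)}-a_i\to0$ in probability. Thus $\sqrt d\inner{X_i}{X_j}-a_ia_j$ is asymptotically standard normal given $\cA$, uniformly in $i\ne j$. The conditional mean of the edge density therefore tends to $\bbE\Phi(aa'-\tau)>q$. As the density is at most $1$, it exceeds $q$ with conditional probability bounded away from $0$.
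\end{proof}

\begin{proposition}\label{P.edgelower}
If $\sqrt d/n\to\kappa\in(0,\infty)$ and $q\in(p,1]$, then $-\log P(t,q)\le(I_\kappa+o(1))n^2$.
\end{proposition}

\begin{proof}
Fix an admissible $k\times k$ array with $\cF(\rho)<\infty$. The eigenvalues of $m/k$ then exceed $-\kappa$. If $q<1$, Lemma~\ref{L.stable}(b) lets us assume that the admissibility inequality is strict. Split $[n]$ into $k$ nearly equal blocks, and let $[i]$ be the block of $i$. Let $Q$ make the $M_{ij}$, $i<j$, independent, with law $\rho_{[i][j]}$ translated by $bt-\tau=o(1)$. Put $\bar A=(m_{[i][j]}/n)_{i,j\le n}$. It has rank at most $k$, and $\tr g(\bar A)\to\tr g(m/k)$.

For a suitable constant $L$ and a suitable sequence $\varepsilon_n\to0$, consider the event $\cA$ that
\[
\#\{i<j:M_{ij}\ge bt\}\ge q\tbinom n2,\qquad\|A\|_2\le L,\qquad\|A-\bar A\|_{\op}\le\varepsilon_n .
\]
Then $Q(\cA)\to1$. The first two conditions follow from the law of large numbers, and the first holds almost surely when $q=1$. For the third, note that $\|\bbE_QA-\bar A\|_2\to0$, and truncate the entries of $M$ at a large constant. After centering and division by $n$, the bounded part has expected fourth power trace $O(1/n)$, and the remainder has small expected squared Hilbert--Schmidt norm.

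By \eqref{E.lip}, we have $\tr g(A)=\tr g(m/k)+o(1)$ on $\cA$. Data processing gives $-\log\gamma(\cA)\le(D(Q\|\gamma)+\log2)/Q(\cA)$. With \eqref{E.ratio} and \eqref{E.F}, this yields
\[
-\log\bbP(\cA)\le\frac{n^2}{2k^2}\sum_{i,j}D(\rho_{ij}\|\cN(0,1))-\frac{n^2}2\tr g(m/k)+o(n^2)=n^2\cF(\rho)+o(n^2).\qedhere
\]
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{P.edgeupper0}
If $d=o(n^2)$ and $q\in(p,1)$, then $-\log\tP(t,q)\ge(I_0-o(1))n\sqrt d$.
\end{proposition}

\begin{proof}
Suppose that $-\log\tP(t,q)/(n\sqrt d)\to\ell<\infty$ along a subsequence. Apply Lemma~\ref{L.two} with $\delta=(\sqrt d/n)^{1/3}$. Then $h=(\ell+o(1))\sqrt d$ and $\zeta\le1-q+o(1)$. By part (a) of the lemma, $\sigma\to1$ in probability and $a=d^{1/4}|x|$ satisfies $\bbE a^2\le2\ell+o(1)$. Along a further subsequence, $a$ converges in law to some $a_\infty$ with $\bbE a_\infty^2\le2\ell$. Since $\sqrt d\,Z$ is asymptotically standard normal,
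\[
q-o(1)\le\bbP\big(aa'+\sigma\sigma'\sqrt d\,Z\ge t\sqrt d\big)\to\bbE\,\Phi(a_\infty a_\infty'-\tau).
\]
Hence $I_0\le\ell$.
\end{proof}

\begin{proposition}\label{P.edgeupper}
Let $\sqrt d/n\to\kappa\in(0,\infty)$ and $q_n\to q\in(p,1]$, with $q_n=1$ if $q=1$. Then $-\log P(t,q_n)\ge(I_\kappa-o(1))n^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L.gram}, fix $L$ with $\bbP(\|A\|_2>L)\le e^{-(I_\kappa+1)n^2}$. Let $\varepsilon>0$. A symmetric matrix with $\|A\|_2\le L$ is within $\varepsilon$ in operator norm of one with rank at most $L^2/\varepsilon^2$ and norm at most $L$. The latter matrices have an $\varepsilon$-net of size $e^{O(n)}$, obtained from nets for their eigenvectors and eigenvalues. So $\{\|A\|_2\le L\}$ is a union of $e^{O(n)}$ convex sets $\mathcal C$, each of diameter at most $4\varepsilon$ in operator norm.

Fix one such set. Let $\cA$ be the event that $A\in\mathcal C$ and that there are at least $q_n\binom n2$ edges. Suppose that $\bbP(\cA)>0$, and let $Q=\bbP(\cdot\mid\cA)$. Form an $n\times n$ array by letting $\rho_{ij}$ be the law of $M_{ij}$ under $Q$ for $i\ne j$, and $\rho_{ii}=\cN(0,1)$. Then $m/n=\bbE_QA$ lies in $\mathcal C$ by convexity. Applying \eqref{E.lip} to $g_+$ and Jensen's inequality to $g_-$, we get
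\[
\bbE_Q\tr g(A)\le\tr g(m/n)+4\varepsilon L^2/\kappa .
\]
As $\gamma$ is a product measure, $D(Q\|\gamma)\ge\sum_{i<j}D(\rho_{ij}\|\cN(0,1))$. Therefore, by \eqref{E.ratio} and \eqref{E.shift},
\begin{align*}
-\log\bbP(\cA)&=D(Q\|\gamma)-\bbE_Q\log\frac{d\bbP}{d\gamma}\\
&\ge\sum_{i<j}D(\rho_{ij}\|\cN(m_{ij},1))+\alpha\frac{n^2}{2}\tr\psi_\kappa(m/n)-\Big(\frac{2\varepsilon L^2}{\kappa}+o(1)\Big)n^2\\
&\ge\Big((1\wedge\alpha)\cF(\rho)-\frac{2\varepsilon L^2}\kappa-o(1)\Big)n^2 .
\end{align*}
The laws $\rho_{ij}$ with $i\neq j$ give average mass at least $q_n$ to $[bt,\infty)$. To make $\rho$ admissible, apply operation (c) of Lemma~\ref{L.stable}, then (a) with $\eta=|bt-\tau|$, and then, if $q<1$, (b) with $\eta=|q-q_n|/(1-q)$. This shows that $\cF(\rho)\ge I_\kappa-o(1)$, uniformly in $\mathcal C$. Sum over the $e^{O(n)}$ sets and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.edge}]
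For $\kappa=0$, combine Propositions~\ref{P.edgelower0} and~\ref{P.edgeupper0} with Lemma~\ref{L.coupling}(a). For $\kappa\in(0,\infty)$, Propositions~\ref{P.edgelower} and~\ref{P.edgeupper} settle the spherical model, and Lemma~\ref{L.coupling}(a) and (c) transfer the result to the Gaussian model.

For $\kappa=\infty$, take $b=\sqrt d$ in Lemma~\ref{L.gram}. On $\{\|M\|_2\le Ln\}$ the eigenvalues of $M/b$ are $o(1)$, so $d\bbP/d\gamma=e^{o(n^2)}$ there. Given $K$, both laws assign mass at most $e^{-Kn^2}$ to the complement if $L$ is large. Under $\gamma$, the edges are independent with probability $p+o(1)$. The binomial tail estimate now gives $-\log P(t,q_n)\sim\frac12\kl(q,p)n^2$ whenever $q_n\to q$, with $q_n\le1$. Lemma~\ref{L.coupling}(a) and (c) again give the Gaussian case.
\end{proof}

For $\kappa>0$, this proof applies to $q=1$ and to any thresholds with $t\sqrt d\to\tau$. Theorem~\ref{T.clique}(2) is therefore a consequence of the case $q=1$ of Theorem~\ref{T.symmetry}(2), which we prove next.

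\subsection{Solving the variational problems}

\begin{proof}[Proof of Theorem~\ref{T.symmetry}]
We have $f'(s^2)=\Phi'(s-\tau)/(2s)$, whose logarithmic derivative in $s$ is $\tau-s-1/s$. Hence $f$ is concave if $\tau\le2$, that is, if $p\ge\Phi(-2)$. It is strictly convex near $s^2$ whenever $s+1/s<\tau$.

\emph{Part 1.} By the preceding remarks, it suffices to prove the first sentence. Put $s=s_q$, and let $T$ be the tangent to $f$ at $s^2$. It is strictly increasing, and $T(s^2)=q$. The constant $a=\sqrt s$ gives $I_0\le s/2$. If $f\le T$, then every $a$ that meets the constraint satisfies
\[
q\le\bbE f(a^2a'^2)\le T\big((\bbE a^2)^2\big),
\]
and so $\bbE a^2\ge s$. Conversely, suppose that $f(x_1)>T(x_1)$ for some $x_1\ge0$. Let $a^2$ equal $x_1/s$ with probability $\varepsilon$ and $y$ otherwise, where $y$ is chosen so that $\bbE a^2=s$. Then $y^2=s^2+2\varepsilon(s^2-x_1)+O(\varepsilon^2)$, and
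\[
\bbE f(a^2a'^2)=q+2\varepsilon\big(f(x_1)-T(x_1)\big)+o(\varepsilon)>q
\]
for small $\varepsilon$. Scaling $a$ down slightly gives $I_0<s/2$.

\emph{Part 2.} The map $\lambda\mapsto s=g'(\lambda)$ is an increasing bijection of $[0,\infty)$, and along it $\lambda-s=\psi_\kappa'(\lambda)=\omega_\kappa'(s)$. Differentiation then shows that
\begin{equation}\label{E.dual}
\psi_\kappa(\lambda)-\tfrac12(\lambda-s)^2=\omega_\kappa(s).
\end{equation}
For $\lambda<0$ and $s=0$, the same relation holds with $\ge$ in place of equality.

Let $\rho$ be admissible, and put $W_{ij}=\rho_{ij}([\tau,\infty))$. Define the positive semidefinite matrix $S$ by $S/k=g_+'(m/k)$. It is diagonal in an eigenbasis of $m$. By \eqref{E.shift}, \eqref{E.dual} and data processing,
\begin{align*}
2\cF(\rho)&=\tr\psi_\kappa(m/k)-\tfrac12\|(m-S)/k\|_2^2+k^{-2}\sum_{i,j}D(\rho_{ij}\|\cN(S_{ij},1))\\
&\ge\tr\omega_\kappa(S/k)+k^{-2}\sum_{i,j}\kl\big(W_{ij},\Phi(S_{ij}-\tau)\big).
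\end{align*}
Let $s=\|S/k\|_2$, which is the root mean square of the $S_{ij}$. Since $\omega_\kappa'(y)/y$ is decreasing, so is $\omega_\kappa(y)/y^2$. Hence $\tr\omega_\kappa(S/k)\ge\omega_\kappa(s)$.

If $q=1$, then all $W_{ij}=1$. As $\log\Phi$ is concave and increasing, the last average is at least $-\log\Phi(s-\tau)$. If instead $q<1$ and $\tau\le2$, concavity of $f$ gives
\[
k^{-2}\sum_{i,j}\Phi(S_{ij}-\tau)\le k^{-2}\sum_{i,j}f(S_{ij}^2)\le\Phi(s-\tau).
\]
When $s\le s_q$, joint convexity of $\kl$ then bounds the last average below by $\kl(q,\Phi(s-\tau))$. When $s>s_q$, we simply use $2\cF(\rho)\ge\omega_\kappa(s_q)$. In all cases, $2\cF(\rho)$ is at least the minimum in the theorem.

For the reverse inequality, let $s$ attain that minimum. The objective has negative derivative at $0$, because $\omega_\kappa'(0)=0$. It has positive derivative at $s_q$ if $q<1$, and it tends to infinity as $s\to\infty$ if $q=1$. So $s$ is a critical point. With $P=\Phi(s-\tau)$, this means that
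\[
\omega_\kappa'(s)=\Phi'(s-\tau)\Big(\frac qP-\frac{1-q}{1-P}\Big).
\]
Take $k=1$, and let $\rho$ be the mixture, with weights $q$ and $1-q$, of $\cN(s,1)$ conditioned on $[\tau,\infty)$ and on $(-\infty,\tau)$. By the last display, its mean is $\lambda=s+\omega_\kappa'(s)$, so $s=g'(\lambda)$. Moreover, $D(\rho\|\cN(s,1))=\kl(q,P)$. By \eqref{E.shift} and \eqref{E.dual}, $2\cF(\rho)=\omega_\kappa(s)+\kl(q,P)$.
\end{proof}

\end{document}
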